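# Abelian logic gates: optimal depth and polynomial size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holroyd, Levine and Winkler proved that every finite abelian processor is emulated by an acyclic network of adders, splitters, topplers, delayers and presinks. We show that four layers of nonlinear gates always suffice. For processors with $k$ inputs, the optimal number of layers is exactly $\min(k+1,4)$. For recurrent processors it is exactly $\min(k,3)$, which settles their floor depth problem. We also construct emulating networks of polynomial size, and solve their problem of characterizing the functions computed by unprimed topplers. One of our lower bounds answers a question of Mikulincer and Reichman on monotone neural networks.

## 1. Introduction

### The model

Write $\mathbb N=\{0,1,2,\dots\}$. Vectors are ordered coordinatewise, and "increasing" means weakly increasing.

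A *finite abelian processor* [2, 5] is a finite automaton with $k$ input letters and $\ell$ output letters, whose final state and total output do not depend on the order of its input. Every state is assumed reachable from the initial state. By counting letters, the processor computes a function $\mathbb N^k\to\mathbb N^\ell$. It is *recurrent* if every state is reachable from every other state. A network *emulates* a processor if it computes the same function.

The gates of [5] are the following.

| Gate | Function |
|---|---|
| adder | $(x,y)\mapsto x+y$ |
| splitter | $x\mapsto(x,x)$ |
| toppler | $x\mapsto\lfloor (x+q)/\lambda\rfloor$, with integers $\lambda\ge2$ and $0\le q<\lambda$ |
| delayer | $x\mapsto (x-1)^+$ |
| presink | $x\mapsto\min(x,1)$ |

A toppler is *unprimed* if $q=0$. The last three gates are *nonlinear*.

All our networks are finite and directed acyclic. Unused wires may be discarded, and the zero function is computed by an idle wire. The *size* of a network is its number of gates. Its *depth* is the largest number of nonlinear gates on a directed path.

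### Previous results

To my knowledge, the best previous results are those of Holroyd, Levine and Winkler [5].

* **Existence.** Every finite abelian processor is emulated by some network. In the recurrent case, adders, splitters and topplers suffice [5, Theorems 1.1 and 1.3].
* **Depth.** In the recurrent case depth $k$ suffices. Equivalently, each output has *floor depth* at most $k$: it has a formula built from variables, nonnegative integer constants, sums, and at most $k$ nested operations $\lfloor\,\cdot/\lambda\rfloor$. They ask whether this is sharp [5, §8.1]. They state no depth bound for general processors. There, their induction applies the recurrent theorem to an auxiliary function whose number of arguments grows with the periods and transients.
* **Size.** For recurrent processors with all periods $2$ and all slopes $1/2$, they give upper and lower bounds exponential in $k$. They give no general bound, and ask for a more efficient construction [5, §4.4].
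* **Unprimed topplers.** A function computed by adders, splitters and unprimed topplers lies below its linear part [5, §7.2]. They ask for a characterization of these functions [5, §8.2].

### New results

**Theorem 1 (optimal depth).** *Let $k\ge1$.*

*(a) Every finite abelian processor with $k$ inputs is emulated by a network of depth at most $\min(k+1,4)$.*

*(b) Every recurrent one is emulated by a network of adders, splitters and topplers of depth at most $\min(k,3)$.*

*Both bounds are best possible for every $k$. The bound in (b) remains best possible if delayers and presinks are allowed. In particular, the maximum floor depth in $k$ variables is $\min(k,3)$.*

**Theorem 2 (size).** *Consider a finite abelian processor with $k$ inputs, $\ell$ outputs and $s$ states, in which each transition emits at most $W\ge1$ copies of each output letter. Let $b\ge2$ and $d\ge1$ be integers with $b^d\ge k$. Then the processor is emulated by a network of*
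$$\text{depth at most }2d+2\qquad\text{and size }O(k\ell s^{b+2}W),$$
*with an absolute implied constant. In the recurrent case, the network uses only adders, splitters and topplers, and has depth at most $2d+1$.*

Taking $b=2$ gives size $O(k\ell s^4W)$ and depth $O(\log(k+1))$. Taking $d=1$ gives depth $4$, or depth $3$ in the recurrent case. We do not know whether constant depth and polynomial size can be achieved simultaneously.

**Theorem 3 (unprimed topplers).** *A function $f:\mathbb N^k\to\mathbb N$ is computed by a network of adders, splitters and unprimed topplers if and only if it is computed by a recurrent finite abelian processor and is superadditive, that is, $f(x+y)\ge f(x)+f(y)$ for all $x,y$.*

Our lower bound in three variables also has a consequence outside this model. Mikulincer and Reichman [7] proved that threshold networks with nonnegative weights and three hidden layers interpolate every monotone data set, and approximate every continuous increasing function on a cube. They asked whether two hidden layers suffice. Corollary 10 shows that they do not, in any dimension at least three.

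## 2. Preliminaries

Call $f:\mathbb N^k\to\mathbb Z$ **LEP** (linear plus eventually periodic) if there are integers $r\ge0$, $N\ge1$ and $m_1,\dots,m_k$ such that
$$f(x+Ne_i)=f(x)+m_i\qquad\text{whenever }x_i\ge r. \tag{1}$$
Call $f$ **LP** if we can take $r=0$. We may always enlarge $r$ and replace $N$ by a multiple. Both classes contain the constants and are closed under sums. They are also closed under $f\mapsto\lfloor f/\lambda\rfloor$, as one sees by replacing $N$ by $\lambda N$.

We use the following characterization [5, Theorems 2.4 and 2.5]. *The functions $\mathbb N^k\to\mathbb N$ computed by finite abelian processors are exactly the increasing LEP functions with $f(0)=0$. Those computed by recurrent processors are exactly the increasing LP functions with $f(0)=0$.*

A processor with $\ell$ outputs can be emulated one output at a time, at the cost of $O(k\ell)$ splitters. We therefore assume $\ell=1$.

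The functions computed in depth $0$ are the linear forms with coefficients in $\mathbb N$. The functions computed in depth at most $d+1$ are the finite sums
$$\sum_j\Phi_j(h_j), \tag{2}$$
where each $h_j$ is computed in depth at most $d$, and each $\Phi_j$ is a nonlinear gate or the identity.

Say that a network **realizes** $g:\mathbb N^k\to\mathbb Z$ if it computes $g-g(0)$. With this convention, adding an integer constant costs nothing. If $g$ is realized, one further toppler realizes $\lfloor g/\lambda\rfloor$, because
$$\Big\lfloor \frac g\lambda\Big\rfloor-\Big\lfloor \frac{g(0)}\lambda\Big\rfloor=\Big\lfloor\frac{g-g(0)+q}{\lambda}\Big\rfloor,\qquad q=g(0)\bmod\lambda .$$
For $\lambda=1$ no gate is needed.

As in [5], we use Hermite's identity, valid for all integers $v$ and $m\ge1$:
$$v=\sum_{j=0}^{m-1}\Big\lfloor\frac{v+j}{m}\Big\rfloor. \tag{3}$$

**Lemma 4 (one variable).** *Let $u:\mathbb N\to\mathbb Z$ satisfy (1), with increments in $[0,W]$, where $W\ge1$. Then $u$ is realized in depth at most $2$ and size $O((r+N)W)$. If $r=0$, depth $1$ suffices, without delayers or presinks.*

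The case $r=0$ is [5, Lemma 4.1].

*Proof.* Replace $N$ by its least positive multiple that is at least $r$. This at most doubles $r+N$. Put $d_j=u(j)-u(j-1)$. Since $d_{j+N}=d_j$ for $j>r$,
$$u(t)-u(0)=\sum_{j=1}^r d_j\,\mathbf 1[t\ge j]+\sum_{j=r+1}^{r+N}d_j\,C_j(t),$$
where $C_j(t)=\#\{n\ge0:j+nN\le t\}$. Now $\mathbf 1[t\ge j]=\min(\lfloor t/j\rfloor,1)$, and
$$C_j(t)=\begin{cases}\lfloor (t+N-j)/N\rfloor,&1\le j\le N,\\ \big(\lfloor (t+2N-j)/N\rfloor-1\big)^+,&N<j\le 2N.\end{cases}$$
Counted with multiplicity, there are at most $(r+N)W$ terms, each using at most two nonlinear gates. If $r=0$, only the first form of $C_j$ occurs. ∎

No finite abelian processor computes the minimum of two inputs. However, [5, Proposition 6.3] constructs an LP "pseudo-minimum", which agrees with the minimum near the diagonal. The following explicit pseudo-minimum has depth two, for any number of arguments.

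**Lemma 5 (minimum of nearby numbers).** *Let $m\ge1$ be an integer. If the integers $v_1,\dots,v_n$ differ pairwise by at most $m$, then*
$$\min_a v_a=\sum_{j=0}^{m-1}\left\lfloor\frac1n\sum_{a=1}^n\Big\lfloor\frac{v_a+j}{m}\Big\rfloor\right\rfloor .$$
*Hence the minimum of $n$ realized functions that differ pointwise by at most $m$ is realized with two more layers of topplers and $O(nm)$ more gates.*

*Proof.* For fixed $j$, the integers $\lfloor(v_a+j)/m\rfloor$ differ pairwise by at most one. The floor of their average is therefore their minimum, namely $\lfloor(\min_a v_a+j)/m\rfloor$. Sum over $j$ using (3). ∎

## 3. Proof of Theorem 2

We represent the processor by min-plus matrices whose entries are increasing functions of the input and stay close to one another.

Let $S$ be the state set. Write $q\cdot x$ for the state reached from $q$ on input $x\in\mathbb N^k$, and $f_q(x)$ for the output produced. Then
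$$f_q(x+y)=f_q(x)+f_{q\cdot x}(y). \tag{4}$$
Let $q_0$ be the initial state, and let $f=f_{q_0}$.

Every state has the form $q=q_0\cdot z$ with $\|z\|_1<s$. By (4),
$$f_q(y)-f(y)=\big(f(y+z)-f(y)\big)-f(z).$$
This is a difference of two numbers in $[0,sW]$, so
$$|f_q(y)-f(y)|\le sW\qquad\text{for all }q,y. \tag{5}$$
We can therefore define
$$\delta(q,q')=\max_{y\in\mathbb N^k}\big(f_q(y)-f_{q'}(y)\big).$$
We have $0\le\delta(q,q')\le 2sW$ and $\delta(q,q)=0$. Define an $S\times S$ integer matrix by
$$M(x)_{qq'}=\max_{y\in\mathbb N^k}\big(f_q(x+y)-f_{q'}(y)\big)=f_q(x)+\delta(q\cdot x,q'). \tag{6}$$

**Lemma 6.**

1. *$f(x)=\min_{q}M(x)_{q_0q}$.*
2. *$M(x+x')_{qq''}=\min_{q'}\big(M(x)_{qq'}+M(x')_{q'q''}\big)$.*
3. *Any two entries of $M(x)$ differ by at most $4sW$.*
4. *Each function $t\mapsto M(te_i)_{qq'}$ has increments in $[0,W]$ and satisfies (1) with $r+N\le s$. If the processor is recurrent, we can take $r=0$.*

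*Proof.* Part 1 follows from (6), since $\delta\ge0$ and $\delta$ vanishes on the diagonal.

For part 2, note that for all $q'$ and $y$,
$$f_q(x+x'+y)-f_{q''}(y)=\big[f_q(x+x'+y)-f_{q'}(x'+y)\big]+\big[f_{q'}(x'+y)-f_{q''}(y)\big].$$
The right side is at most $M(x)_{qq'}+M(x')_{q'q''}$, which proves "$\le$". For $q'=q\cdot x$, that bound equals
$$f_q(x)+f_{q\cdot x}(x')+\delta\big(q\cdot(x+x'),q''\big)=M(x+x')_{qq''}.$$

For part 3, (5) and (6) place every entry in $[f(x)-sW,\ f(x)+3sW]$.

For part 4, a maximum of functions with increments in $[0,W]$ has increments in $[0,W]$. The sequence of states $q\cdot te_i$ enters a cycle of some length $N$ after $r$ steps, with $r+N\le s$. By the second expression in (6), once $t\ge r$, increasing $t$ by $N$ adds the total output around this cycle.

Finally, suppose the processor is recurrent. For each $q$ there is then a $z$ with $q=(q\cdot e_i)\cdot z=(q\cdot z)\cdot e_i$. So the map $q\mapsto q\cdot e_i$ is surjective, hence a permutation of $S$, and we can take $r=0$. ∎

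*Proof of Theorem 2.* If $k=1$, apply Lemma 4 to $f$, which satisfies (1) with $r+N\le s$ (and $r=0$ in the recurrent case) by the argument for part 4.

For $k\ge2$ we multiply the matrices along a tree, as in the standard parallel evaluation of automata [6]. Choose a rooted tree of height at most $d$ with leaves $1,\dots,k$, in which every internal vertex has between $2$ and $b$ children. It has fewer than $2k$ edges. For a vertex $v$, let $x^v=\sum x_ie_i$, summed over the leaves $i$ below or equal to $v$. We realize all entries of $M(x^v)$ at each non-root vertex $v$, and we realize $f$ at the root.

At a leaf, Lemmas 4 and 6(4) realize the $s^2$ entries in depth at most $2$ and total size $O(s^3W)$. In the recurrent case the depth is at most $1$, and the only nonlinear gates are topplers.

Now let $v$ be a non-root vertex with children $v_1,\dots,v_c$. By Lemma 6(2), each entry of $M(x^v)$ is the minimum of $s^{c-1}$ sums. Each sum contains one entry from each of $M(x^{v_1}),\dots,M(x^{v_c})$, and costs $O(c)$ adders and splitters to form. By Lemma 6(3), the sums differ pairwise by at most $4csW$. Lemma 5 therefore realizes all $s^2$ entries with two more layers of topplers and
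$$O(s^2\cdot s^{c-1}\cdot csW)=O(cs^{b+2}W)$$
more gates.

If the root has $c$ children, parts 1 and 2 of Lemma 6 express $f(x)$ as a single minimum of $s^c$ such sums. The same bounds apply.

The numbers $c$ add up to less than $2k$, so the total size is $O(ks^{b+2}W)$. The depth is at most $2+2d$, or $1+2d$ in the recurrent case. ∎

## 4. The upper bounds in Theorem 1

Theorem 2 with $d=1$ gives the upper bounds for $k\ge3$. Lemma 4 gives them for $k=1$. The recurrent bound for $k=2$ is the result of [5, §8.1] recalled above. One case remains.

**Proposition 7.** *Every increasing LEP function $f:\mathbb N^2\to\mathbb N$ with $f(0,0)=0$ is computed in depth at most $3$.*

*Proof.* Take $r\ge1$ and $N,m_1,m_2$ as in (1).

**Case 1: $m_1m_2=0$.** By symmetry assume $m_2=0$. Then $f(x,y)=f(x,\min(y,r))$, and $f(x,r)-f(x,0)$ is bounded by some integer $m\ge1$. By (3), it suffices to treat each $F=\lfloor(f+j)/m\rfloor$ with $0\le j<m$. Such an $F$ satisfies $F(x,r)-F(x,0)\le1$. We claim that
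$$F(x,y)=\left\lfloor\frac{\min(y,r)+\sum_{a=0}^rF(x,a)}{r+1}\right\rfloor .$$
To see this, fix $x$. Choose $\tau\in\{1,\dots,r+1\}$ so that $F(x,a)=F(x,0)+\mathbf 1[a\ge\tau]$ for $0\le a\le r$. For $y\le r$, the right side equals
$$F(x,0)+\Big\lfloor\frac{y+r+1-\tau}{r+1}\Big\rfloor=F(x,y).$$
Both sides are constant for $y\ge r$, so the claim follows. Lemma 4 realizes the numerator in depth $2$. Hence $F$ is computed in depth $3$.

**Case 2: $m_1,m_2>0$.** By (3), it suffices to treat each $F=\lfloor(f+j)/(m_1m_2)\rfloor$ with $0\le j<m_1m_2$.

Call $w:\mathbb N\to\mathbb Q$ an *$n$-ramp* if it is increasing and $w(t+n)=w(t)+1$ for $t\ge r$. Put $N_1=Nm_2$ and $N_2=Nm_1$. Then every $F(\cdot,y)$ is an $N_1$-ramp and every $F(x,\cdot)$ is an $N_2$-ramp. We use two facts.

**(A)** *Let $\phi$ be an integer-valued $n$-ramp, $w$ a strictly increasing $n$-ramp, and $\gamma=\max_{t\ge r}(\phi(t)-w(t))$. Then $\phi(t)=\lfloor w(t)+\gamma\rfloor$ for $t\ge r$.*

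Indeed, by periodicity the maximum is attained at some $t'\in(t,t+n]$. Hence
$$\phi(t)\le w(t)+\gamma<w(t')+\gamma=\phi(t')\le\phi(t)+1.$$

**(B)** *An $N_1$-ramp $u$ and an $N_2$-ramp $v$ can be replaced by strictly increasing ones without changing $\lfloor u(x)+v(y)\rfloor$.*

Indeed, their values have a common denominator $D_0$. Replace $u(x)$ by $u(x)+\varepsilon\,(x/N_1+C-u(x))$, where the integer $C$ makes the bounded bracket nonnegative. Do likewise for $v$. For small rational $\varepsilon>0$, the new functions are strictly increasing ramps, and the total change lies in $[0,1/D_0)$.

*Step 1: a formula outside a finite square.* Start with
$$v(y)=y/N_2,\qquad u(x)=\max_{y\ge r}\big(F(x,y)-v(y)\big).$$
Then $u$ is an $N_1$-ramp, and (A) gives $F=\lfloor u+v\rfloor$ wherever $y\ge r$. Apply (B). Then, for $y<r$ only, redefine
$$v(y)=\max_{x\ge r}\big(F(x,y)-u(x)\big).$$
The new $v$ is still a ramp, since it is increasing on $y<r$, and there $F(x,y)-u(x)\le F(x,r)-u(x)\le v(r)$. By (A), the identity $F=\lfloor u+v\rfloor$ now also holds for $x\ge r$ and $y<r$.

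Apply (B) again and clear denominators. We obtain strictly increasing LEP functions $U,V:\mathbb N\to\mathbb Z$ and an integer $D\ge1$ such that, with $g(x,y)=U(x)+V(y)$,
$$F=\lfloor g/D\rfloor\qquad\text{outside }[0,r)^2 .$$

*Step 2: correcting the square.* Choose an integer $c\ge0$ that is an upper bound for both $F$ and $\lfloor g/D\rfloor$ on the square. Then, everywhere,
$$F=\min(F,c)+\sum_{n>c}\mathbf 1[g\ge nD]. \tag{7}$$
The function $\min(F,c)$ is constant outside a finite set, so Case 1 applies to it.

Choose $K\in\mathbb N$ with $g(0,0)+K\ge cD$, and put
$$g'=g+(K-x-y)^+=(U(x)-x)+(V(y)-y)+\max(x+y,K).$$
The functions $U(t)-t$, $V(t)-t$ and $\max(t,K)$ are increasing and LEP. Thus Lemma 4 realizes both $g$ and $g'$ in depth $2$. Also, $g'\ge g'(0,0)\ge cD$ everywhere.

Since $g'=g$ outside a finite set, there is an integer $c'\ge c$ such that $\{g'\ge nD\}=\{g\ge nD\}$ for all $n>c'$. Choose an integer $p\ge1$ with $(c'-p)D\le g(0,0)$. For $c<n\le c+p$, put $g_n=g$ if $n\le c'$, and $g_n=g'$ otherwise. In both cases $g_n\ge(n-p)D$ everywhere, so
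$$\sum_{i\ge0}\mathbf 1[g\ge(n+ip)D]=\sum_{i\ge0}\mathbf 1[g_n\ge(n+ip)D]=\left\lfloor\frac{g_n-(n-p)D}{pD}\right\rfloor .$$
Summing over $c<n\le c+p$ realizes the last term of (7) in depth $3$. ∎

## 5. The lower bounds in Theorem 1

Setting inputs to zero cannot increase depth. So examples with $k\le3$ suffice, and larger $k$ is handled by adding dummy inputs.

### 5.1 Recurrent processors

For $k=1$, the function $\lfloor x/2\rfloor$ is not linear, so it needs depth $1$.

For $k=2$, we use the three-point obstruction of [7] (see also [4]). Let
$$f(x,y)=\left\lfloor\frac{\lfloor x/2\rfloor+\lfloor y/2\rfloor}{2}\right\rfloor,$$
and suppose $f=\sum_j\Phi_j(L_j)$ as in (2), with linear forms $L_j$. Since $f$ vanishes at $(3,1)$ and $(1,3)$, so does every summand. As $L_j(2,2)\le\max(L_j(3,1),L_j(1,3))$, every summand also vanishes at $(2,2)$. But $f(2,2)=1$. Thus $f$ needs depth $2$.

For $k=3$, we use eight points:
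$$A=\{(0,6,9),(9,0,6),(6,9,0)\},\qquad z^+=(9,9,9),$$
$$B=\{(14,8,5),(5,14,8),(8,5,14)\},\qquad z^-=(5,5,5).$$
Both $A$ and $B$ are invariant under cyclic shifts of the coordinates. Every $a\in A$ satisfies $a\le z^+$, and every $b\in B$ satisfies $b\ge z^-$. No $a\in A$ and $b\in B$ satisfy $a\le b$. Consequently
$$\mathbf 1[x\ge a\text{ for some }a\in A]=\begin{cases}1,&x\in A\cup\{z^+\},\\0,&x\in B\cup\{z^-\}.\end{cases} \tag{8}$$

**Lemma 8.** *If $L$ is a linear form with nonnegative real coefficients and $\phi:\mathbb R\to\mathbb R$ is increasing, then*
$$\sum_{a\in A}\phi(L(a))\le\sum_{b\in B}\phi(L(b)).$$

*Proof.* It suffices to compare the minimum, maximum and median of $L$ on the two sets.

The centroid of $A$ is $z^-$, so $\min_AL\le L(z^-)\le\min_BL$. The centroid of $B$ is $z^+$, so $\max_AL\le L(z^+)\le\max_BL$.

For the medians, observe that
$$\tfrac13(0,6,9)+\tfrac23(9,0,6)=(6,2,7)\le(7,7,7),$$
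$$\tfrac13(14,8,5)+\tfrac23(5,14,8)=(8,12,7)\ge(7,7,7).$$
By cyclic symmetry, any two points of $A$ include one with $L\le L(7,7,7)$. Likewise, any two points of $B$ include one with $L\ge L(7,7,7)$. So the median on $A$ is at most $L(7,7,7)$, and the median on $B$ is at least $L(7,7,7)$. ∎

**Lemma 9.** *Let $g=\sum_j\Phi_j\big(\sum_i\phi_{ij}(L_{ij})\big)$, where the sums are finite, the $L_{ij}$ are linear forms with nonnegative coefficients, and $\Phi_j,\phi_{ij}:\mathbb R\to\mathbb R$ are arbitrary increasing functions. Then*
$$\sum_{a\in A}g(a)-\sum_{b\in B}g(b)\le2\big(g(z^+)-g(z^-)\big). \tag{9}$$

*Proof.* The inequality is additive in $g$, so we may assume $g=\Phi(h)$ with $h=\sum_i\phi_i(L_i)$. Lemma 8 gives $\sum_Ah\le\sum_Bh$. Hence some $a\in A$ and $b\in B$ satisfy $h(a)\le h(b)$, and then $g(a)-g(b)\le0$.

Pair the other two points of $A$ with the other two points of $B$. Since $g$ is increasing, each of these two pairs contributes at most $g(z^+)-g(z^-)$. ∎

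By (2), every function computed in depth at most $2$ satisfies (9). Now consider the increasing LP function
$$f(x)=\left\lfloor\frac13\left(2+\sum_{a\in A}\left\lfloor\frac13\sum_{i=1}^3\Big\lfloor\frac{x_i+15-a_i}{15}\Big\rfloor\right\rfloor\right)\right\rfloor .$$
On $\{0,\dots,14\}^3$, the innermost floor equals $\mathbf 1[x_i\ge a_i]$ and the middle floor equals $\mathbf 1[x\ge a]$. So $f$ agrees on this box with the indicator in (8). In particular $f(0)=0$, and $f$ is computed by a recurrent processor. For this $f$, inequality (9) would read $3\le2$. Thus $f$ needs depth $3$, and Theorem 1(b) is proved.

**Corollary 10.** *In every dimension at least $3$ there is a monotone data set of eight points, with labels in $\{0,1\}$, with the following property. Every neural network with two hidden layers, nonnegative weights, arbitrary biases, increasing activations and an affine output layer has error at least $1/10$ at one of the points. In particular, such networks do not uniformly approximate all continuous increasing functions on a cube.*

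*Proof.* Use the data (8), padded with zero coordinates if necessary. If all errors are at most $\varepsilon$, then (9) gives $3-6\varepsilon\le2+4\varepsilon$, so $\varepsilon\ge1/10$. The data are interpolated by the continuous increasing function $\max_{a\in A}\prod_{i=1}^3\min\big(1,(x_i-a_i+1)^+\big)$. ∎

### 5.2 General processors

Let $\Omega=\{x\in\mathbb N^k:x_i\ge1\text{ for all }i\}$. Call a function *eventually constant* if, for some $R\ge1$, it depends only on $(\min(x_1,R),\dots,\min(x_k,R))$.

**Lemma 11.** *A function computed in depth at most $1$ agrees on $\Omega$ with an LP function. A function computed in depth at most $2$ agrees on $\Omega$ with the sum of an LP function and an eventually constant function.*

*Proof.* A linear form with coefficients in $\mathbb N$ is either identically zero or positive throughout $\Omega$. Applying a presink or a delayer to it therefore gives an affine function on $\Omega$. Topplers and sums preserve LP functions. This proves the first statement.

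Now let $h$ be computed in depth at most $1$. A toppler applied to $h$ again agrees on $\Omega$ with an LP function. A presink gives $\mathbf 1[h\ge1]$, and a delayer gives $h-\mathbf 1[h\ge1]$. The set $\{h\ge1\}\subseteq\mathbb N^k$ is upward closed, and it has finitely many minimal elements by Dickson's lemma. Its indicator is therefore eventually constant. Now sum as in (2). ∎

Each of the next three examples is increasing and LEP and vanishes at $0$. So each is computed by a finite abelian processor.

**One input needs depth 2.** Let $f(x)=\mathbf 1[x\ge2]$. For every $N\ge1$, the difference $f(x+N)-f(x)$ is $1$ at $x=1$ and $0$ at $x=2$. Lemma 11 rules out depth $1$.

**Two inputs need depth 3.** Let $f(x,y)=\lfloor(x+\mathbf 1[y\ge2])/2\rfloor$. If depth $2$ sufficed, Lemma 11 would give an $N\ge1$ for which $f(x,1+N)-f(x,1)$ is constant for large $x$. But this difference is $x\bmod2$.

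**Three inputs need depth 4.** Put
$$\sigma=x+y+z,\qquad \chi=\big(x+\mathbf 1[z\ge2]\big)\bmod2,\qquad f(x,y,z)=\Big\lfloor\frac{\sigma+\chi}3\Big\rfloor .$$
A unit step raises $\sigma$ by one and lowers $\chi$ by at most one, so $f$ is increasing. It satisfies (1) with $r=2$ and $N=6$.

Suppose that $f=\sum_jg_j$, where $g_j=\Phi_j(h_j)$ and each $h_j$ is computed in depth at most $2$. Each $g_j$ is increasing. So if $f$ takes equal values at the two ends of an edge of the grid $\mathbb N^3$, then so does every $g_j$. It follows that every $g_j$ is constant on any connected set on which $f$ is constant.

Apply Lemma 11 to all the $h_j$, with a common even period $N$ and a common constant $R$. Choose an odd $x\ge R+N$ and a $y\ge R+1$ such that $x+y+1=3n-1$ for some integer $n$. Put
$$p=(x,y,1),\qquad q=(x+1,y-1,1),\qquad v=(-N,0,N).$$
The points $p,q,p+v,q+v$ lie in $\Omega$, and their first two coordinates are at least $R$. Translation by $v$ changes the LP part of $h_j$ by a constant. It also changes the eventually constant part by the same amount at $p$ as at $q$. Hence
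$$h_j(p+v)-h_j(p)=h_j(q+v)-h_j(q)\qquad\text{for every }j. \tag{10}$$

All four points have $\sigma=3n-1$. Evaluating $\chi$ gives
$$f(p)=f(q+v)=n,\qquad f(q)=f(p+v)=n-1.$$

For each $t\ge0$, the slab $\{\sigma\in\{t,t+1\}\}$ is connected in $\mathbb N^3$. Indeed, any two points with $\sigma=t$ are linked by moves that first add some $e_i$ and then subtract some $e_{i'}$. Every point with $\sigma=t+1$ is adjacent to a point with $\sigma=t$.

The function $f$ equals $n$ on the slab with $t=3n$, and both $p$ and $q+v$ are adjacent to that slab. It equals $n-1$ on the slab with $t=3n-3$, and both $q$ and $p+v$ are adjacent to that slab. Therefore
$$g_j(p)=g_j(q+v),\qquad g_j(q)=g_j(p+v)\qquad\text{for every }j.$$

Since $f(p)>f(q)$, some $j$ has $g_j(p)>g_j(q)$, and then also $g_j(q+v)>g_j(p+v)$. As $\Phi_j$ is increasing, we get $h_j(p)>h_j(q)$ and $h_j(q+v)>h_j(p+v)$. This contradicts (10), and completes the proof of Theorem 1. ∎

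## 6. Unprimed topplers

A *Chvátal function* on $\mathbb Z^d$ is a function built from the coordinates using linear combinations with nonnegative rational coefficients and floors. By induction, every Chvátal function is increasing and superadditive.

We use the Chvátal–Schrijver cutting-plane theorem [3; 8, Chapter 23]. *Suppose a finite rational system of linear inequalities has an integer solution. Then every inequality $c\cdot y\le\gamma$ with integer data that holds for all its integer solutions can be derived from the system in finitely many steps of three kinds: taking a nonnegative rational combination, increasing a right side, and rounding down the right side of an inequality whose left side has integer coefficients.*

The following dual form is standard; see Blair and Jeroslow [1]. We include its short derivation.

**Lemma 12.** *Let $v_1,\dots,v_n,w\in\mathbb Z^d$ and $c_1,\dots,c_n,\gamma\in\mathbb Z$. Suppose that $\sum_jy_jv_j\le w$ has a solution $y\in\mathbb N^n$, and that every such solution satisfies $\sum_jc_jy_j\le\gamma$. Then some Chvátal function $G$ satisfies $G(v_j)\ge c_j$ for all $j$, and $G(w)\le\gamma$.*

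*Proof.* Say that $G$ *certifies* $\sum_j\alpha_jy_j\le\beta$ if $G(v_j)\ge\alpha_j$ for all $j$ and $G(w)\le\beta$. The coordinate functions certify the rows of the system, and the zero function certifies each inequality $-y_j\le0$. Each of the three derivation steps preserves the existence of a Chvátal certificate. For rounding, replace $G$ by $\lfloor G\rfloor$. ∎

Lemma 12 gives only inequalities at finitely many points. We add one coordinate to force equalities, and then use superadditivity to extend them to all of $\mathbb Z^k$.

*Proof of Theorem 3.* Sums and the operations $\lfloor\,\cdot/\lambda\rfloor$ preserve the properties of being increasing, LP, superadditive and zero at $0$. This proves necessity.

Conversely, let $f$ have these four properties. Extend it to $\mathbb Z^k$ by the rule $f(x+Ne_i)=f(x)+m_i$. The extension is still increasing and superadditive, as one sees by translating the arguments into $\mathbb N^k$ by vectors in $N\mathbb Z^k$. Let
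$$T=\{0,\dots,N-1\}^k\cup\{\pm Ne_1,\dots,\pm Ne_k\}.$$
Consider the following system in $\mathbb Z^{k+1}$, with unknowns $y_a,y'_a\in\mathbb N$ for $a\in T$:
$$\sum_{a\in T}y_a\,(a,0)+\sum_{a\in T}y'_a\,(-a,1)\le(0,1).$$
It has the zero solution. We claim that every solution satisfies
$$\sum_a y_af(a)-\sum_ay'_af(a)\le0 .$$
The last coordinate gives $\sum_ay'_a\le1$. Hence $a^*=\sum_ay'_aa$ satisfies $f(a^*)=\sum_ay'_af(a)$. The other coordinates give $\sum_ay_aa\le a^*$. By superadditivity and monotonicity,
$$\sum_ay_af(a)\le f\Big(\sum_ay_aa\Big)\le f(a^*),$$
which proves the claim.

Lemma 12 now provides a Chvátal function $G$ such that, for all $a\in T$,
$$G(a,0)\ge f(a),\qquad G(-a,1)\ge-f(a),\qquad G(0,1)\le0.$$
Superadditivity gives $G(a,0)+G(-a,1)\le G(0,1)\le0$, so $G(a,0)=f(a)$. Thus the Chvátal function $g(x)=G(x,0)$ agrees with $f$ on $T$.

In particular $g(\pm Ne_i)=\pm m_i$. Superadditivity then gives, for all $x\in\mathbb Z^k$,
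$$g(x+Ne_i)\ge g(x)+m_i\qquad\text{and}\qquad g(x)\ge g(x+Ne_i)-m_i.$$
So $g$ and $f$ obey the same periodicity rule. They agree on $\{0,\dots,N-1\}^k$, and hence everywhere.

Finally, on $\mathbb N^k$ every Chvátal function has the form $H/D$, where $D$ is a positive integer and $H$ is computed by adders, splitters and unprimed topplers. This follows by induction: use a common denominator for a linear combination, and one unprimed toppler for a floor. Since $f=g$ is integer-valued, $f=\lfloor H/D\rfloor$ is computed by such a network. ∎
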